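# Support Recovery for High-Dimensional Diffusions with Hidden Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $p$ coordinates of a stochastic differential equation are recorded for a time $T$, while any number of other coordinates, which may drive and be driven by them, are never seen. We study which direct interactions among the recorded coordinates can be learned, and how large $T$ must be. The drift is an unknown smooth function. It has no parametric form, need not be sparse, and need not make the process mix. For first-order equations, we prove that the learnable interactions are exactly the non-reciprocal ones. A statistic computed from each pair of coordinates alone finds all those of strength $\theta$ in time of order $\theta^{-10}\log p$. This is optimal up to a constant factor, even when nothing is hidden. For second-order equations with known damping, the same method recovers the whole directed graph on the recorded coordinates in time $O(\log p)$. For stable linear drifts, the time needed is $\theta^{-2}\log p$, up to a power of $\log(1/\theta)$.

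## I. Introduction

Let $x(t)\in\mathbb R^N$ evolve according to the first-order equation

$$
dx=F(x)\,dt+db, \tag{1}
$$

or according to the second-order equation

$$
dx=v\,dt,\qquad dv=(F(x)-\gamma v)\,dt+db. \tag{2}
$$

Here $b$ is a standard Brownian motion independent of the initial state, $F$ is unknown, and the damping $\gamma>0$ is known. We write $r\in\{1,2\}$ for the order, and set $\gamma=1$ when $r=1$. The data are the paths of $x_1,\dots,x_p$ on $[0,T]$. The other $N-p$ coordinates are hidden, and their number is unknown.

Let $J_{ij}=\partial_jF_i$. The interaction graph has an edge $j\to i$ when $J_{ij}\not\equiv0$. The quantity we will detect is

$$
K_{ij}=\begin{cases}J_{ij}-J_{ji},&r=1,\\ J_{ij},&r=2.\end{cases}
$$

Let $E^0$ be the set of ordered pairs of distinct observed nodes with $K_{ij}\not\equiv0$. For $r=2$, this is the directed graph induced on the observed nodes. For $r=1$, it is the set of pairs that interact *non-reciprocally*. If the graph has no 2-cycles, these are all the adjacent observed pairs.

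We measure an interaction along the trajectory that occurred:

$$
\kappa_{ij}^2=\frac1T\int_0^TK_{ij}(x(t))^2\,dt,\qquad E_\theta=\{(i,j)\in E^0:\kappa_{ij}\ge\theta\}.
$$

For an ergodic system, $\kappa_{ij}^2$ converges to the stationary mean of $K_{ij}^2$. An algorithm with output $\widehat E$ *succeeds* if

$$
E_\theta\subseteq\widehat E\subseteq E^0. \tag{3}
$$

This is exact recovery when every interaction has strength at least $\theta$. For a class $\mathcal A$ of systems, the *sample complexity* $T_{\sf Alg}(\mathcal A)$ is the infimum of the $T_0$ such that (3) has probability at least $1-\delta$, for all $T\ge T_0$ and all systems in $\mathcal A$.

Bento and Ibrahimi [1] proved that $T=O(\log p)$ suffices when $F$ is linear, sparse and stable, an irrepresentability condition holds, and every coordinate is observed. Their motivating examples, chemical pathways and networks of masses and springs, are nonlinear. Such systems are also rarely recorded in full. Two obstacles then arise.

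* *Regression finds the wrong graph.* A hidden common cause, or a path through a hidden node, makes one coordinate predictive of another that it does not act on. More data does not remove the error.
* *The drift cannot be estimated.* The function $F_i$ may depend on many variables, some of them unobserved.

We avoid both obstacles by never estimating $F$. A direct interaction and an indirect one appear at different orders in the short-time behaviour of a pair of coordinates.

### A. The loop statistic

Set $dw=dx$ and $\mathcal D=d/dt$ for $r=1$. Set $dw=dv+\gamma v\,dt$ and $\mathcal D=d^2/dt^2+\gamma\,d/dt$ for $r=2$. Both models then read

$$
dw=F(x)\,dt+db,
$$

and the increments of $w_i$ are determined by the path of $x_i$.

Cut $[0,T]$ into $2n$ windows of length $h$. We use two *loops* $\Psi,\Phi$ on $[0,h]$, that is, functions that vanish at both ends, together with their first derivatives if $r=2$. Put $\psi=\mathcal D\Psi$ and $\phi=\mathcal D\Phi$, normalized by $\int\psi^2=\int\phi^2=1$.

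* For $r=1$, let $\eta=h/3$. On the three thirds of $[0,h]$, let $\psi$ take the values $(-1,0,1)/\sqrt{2\eta}$ and let $\phi$ take the values $(-1,2,-1)/\sqrt{6\eta}$. Set $s=\int\psi\Phi=\eta/\sqrt{12}$.
* For $r=2$, fix a smooth $\chi\ge0$, supported in $(0,1)$ and equal to one on $[1/3,2/3]$. With normalizing constants $a_\Psi,a_\Phi>0$, let

$$
\Psi(t)=-a_\Psi\,\chi(3t/h-1),\qquad \Phi(t)=a_\Phi\,\chi(t/h)\,\frac{1-e^{-\gamma t}}{\gamma h},\qquad s=-2\int\Psi\Phi'.
$$

For a pair $(i,j)$ and the window with index $k$, define

$$
\xi=\int_0^h\psi(t)\,dw_i(kh+t),\quad \zeta=\int_0^h\phi(t)\,dw_j(kh+t),\quad Y_k^{ij}=8\,\xi\zeta\,e^{-(\xi^2+\zeta^2)/2}.
$$

The algorithm $\sf Loop$ computes

$$
\widehat S_{ij}=\frac1{ns^2}\sum_{k=0}^{n-1}Y^{ij}_{2k}Y^{ij}_{2k+1},\qquad \widehat K_{ij}=\frac1{ns\gamma}\sum_{k=0}^{n-1}Y_{2k}^{ij},
$$

and outputs $\widehat E=\{(i,j):i\ne j,\ \widehat S_{ij}\ge\gamma^2\theta^2/8\}$. Given the integrals $\xi,\zeta$, this takes $O(p^2n)$ operations.

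The reasons for this construction are as follows. Since $\psi$ and $\phi$ integrate to zero, the current values of the drifts cancel, and these carry the leading effect of the hidden nodes. What remains in the mean of $Y$ is

$$
\int\psi\Phi\,J_{ij}\,dt+\int\Psi\phi\,J_{ji}\,dt.
$$

For $r=1$, this is close to $s(J_{ij}-J_{ji})$. For $r=2$, the loop $\Phi$ describes a particle that coasts without force throughout the support of $\Psi$. Hence $\Psi\phi\equiv0$, and the reverse edge drops out. Finally, multiplying adjacent windows squares the signal, so an interaction that changes sign does not average away.

## II. Main Results

We make three contributions.

**Upper bound with hidden nodes.** $\sf Loop$ succeeds in time $O(\log p)$ for both models, whatever the number of hidden nodes.

**Matching lower bound.** For the first-order model, its sample complexity is optimal in both $p$ and $\theta$.

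**Limit of identifiability.** For the first-order model, every interaction that it ignores can be imitated exactly by hidden nodes.

Section IV gives examples, and Section V treats linear drifts. All proofs are in the appendices.

### A. Notation

We write $[N]=\{1,\dots,N\}$, $|u|$ for the Euclidean norm, $\mathbf e_i$ for the standard basis, and $M^*$ for the transpose. The state is $z=x$ for $r=1$ and $z=(x,v)$ for $r=2$. Throughout, $p\ge2$, $0<\theta\le1$ and $0<\delta\le1/2$. Positive constants $c,C$ may change from line to line. They depend only on $\gamma$ and on the parameters $L,B$ below, and never on $N$.

### B. Sample complexity for nonlinear diffusions

The class $\mathcal A_r=\mathcal A_r(L,B,p)$ consists of the systems of order $r$, in any dimension $N\ge p$, that satisfy two assumptions.

**Assumption 1 (Smoothness).** The drift is of class $C^{r+1}$. There is a stochastic $N\times N$ matrix $A$ such that, with $|u|_{(l)}=(\sum_mA_{lm}u_m^8)^{1/8}$,

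$$
\big|\nabla^kF_l(x)[u^1,\dots,u^k]\big|\le L\prod_{a=1}^k|u^a|_{(l)}
$$

for all $x$, all $l\in[N]$, $1\le k\le r+1$ and all vectors $u^a$. In addition, $|\partial_iF|\le L$ and $|\partial_i\partial_jF|\le L$ for $i,j\in[p]$.

**Assumption 2 (No runaway).** Let $\mu(t)=F(x(t))$ for $r=1$, and $\mu(t)=(F(x(t)),v(t))$ for $r=2$. There is a centered Gaussian process $g$, possibly zero, such that

$$
\max_l|\mu_l(t)-g_l(t)|\le B,\qquad \|\mathbb E\,g(t)g(t')^*\|_{\rm op}\le B^2e^{-|t-t'|/B}.
$$

The first assumption bounds the total influence on each node and the influence exerted by each observed node. These bounds need not be small, and $A$ need not be known. The second limits how fast the coordinates move. It holds for every first-order system with $\max_l|F_l|\le B$, from any starting point, so it does not imply mixing or even recurrence.

**Theorem II.1.** *There are constants $c_0,C$ such that the following holds for every system in $\mathcal A_r$. Let*

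$$
T\ge C\,\theta^{\,6-16r}\log(p/\delta),
$$

*and let $n$ be the least integer with $h=T/(2n)\le c_0\theta^2$. With probability at least $1-\delta$, $\sf Loop$ succeeds and*

$$
\Big|\widehat K_{ij}-\frac1T\int_0^TK_{ij}(x(t))\,dt\Big|\le\frac\theta2\qquad\text{for all distinct }i,j\in[p].
$$

*In particular,*

$$
T_{\sf Loop}(\mathcal A_1)\le C\theta^{-10}\log(p/\delta),\qquad T_{\sf Loop}(\mathcal A_2)\le C\theta^{-26}\log(p/\delta).
$$

The estimate $\widehat K_{ij}$ gives the sign of every interaction whose time average has modulus at least $\theta$. For $r=1$, the algorithm uses only samples at spacing $\eta\asymp\theta^2$, which does not shrink with $p$ or $N$.

**Theorem II.2.** *For all $L,B>0$ there are $c,\theta_0>0$ such that, for $p\ge20$, $\theta\le\theta_0$ and every algorithm,*

$$
T_{\sf Alg}(\mathcal A_1)\ge c\,\theta^{-10}\log p.
$$

*This holds already for systems with no hidden nodes, in which the drift has one nonzero component and that component depends on three variables.*

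For fixed $\delta$, the minimax sample complexity over $\mathcal A_1$ is therefore of order $\theta^{-10}\log p$. Hidden nodes cost only a constant factor. There is also no curse of dimensionality: the exponent is the same whether each $F_i$ depends on three variables or on all $N$.

**Remark II.1.** We do not claim that the exponent $26$ is optimal. For $r=2$, the lower bound we prove is $c\theta^{-2}\log p$ (Theorem V.1), which shows that the dependence on $p$ is optimal. Both models assume independent noises of known amplitude.

### C. What hidden nodes can imitate

It remains to ask whether a different method could find the reciprocal interactions of a first-order system. We answer this for periodic drifts, for which Assumptions 1 and 2 hold automatically with some $L,B$.

**Theorem II.3.** *Let $r=1$, and let $F$ be smooth and $1$-periodic in each coordinate.*

*(a) Let $U$ be any smooth periodic function. There are a periodic $C^3$ drift $\widetilde F$ on $\mathbb R^{2N}$ and an initial law under which the first $N$ coordinates have exactly the law of $x$, while*

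$$
\partial_j\widetilde F_i=\partial_jF_i+\partial_i\partial_jU\qquad\text{for all distinct }i,j\in[N].
$$

*(b) Let $i,j\in[p]$ be distinct. Then $K_{ij}\equiv0$ if and only if some system in $\bigcup_{L,B}\mathcal A_1(L,B,p)$ has the same law of the observed paths and has no edge between $i$ and $j$.*

Thus $E^0$ consists precisely of the adjacencies that are present in every explanation of the data.

## III. Related Work

Support recovery for high-dimensional linear diffusions was introduced in [1], [2]. Later work developed Lasso estimators for nonlinear parametric drifts [3], discrete sampling [4], and support recovery by the adaptive Lasso [5]. These papers concern ergodic systems that are fully observed and have a known parametrization.

The closest guarantee with hidden nodes is due to Jalali and Sanghavi [6]. They recover a sparse linear drift in time $O(\log p)$ under incoherence conditions, when the hidden nodes are fewer than the observed ones and each acts on many of them. This low-rank structure lets them recover reciprocal edges too. Theorem II.3 shows that, over our class, some such restriction is necessary. Linear dynamics on partially observed random graphs are surveyed in [7]. Identification from the stationary covariance with latent variables is studied in [8].

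Methods based on conditional or local independence allow nonlinear drifts and hidden nodes [9], [10]. Given an independence oracle, they identify an equivalence class or an ancestral graph. In these objects, a path through a hidden node is not distinguished from a direct edge.

The idea that short-time correlations of two nodes can reveal their direct link comes from the physics literature [11], [12]. In particular, Tyloo, Delabays and Jacquod [12] use it for linearized dynamics driven by rapidly decorrelating noise. Signed areas of pairs of paths have also been proposed as a causal score [13]. To our knowledge, Theorem II.1 is the first finite-time guarantee for direct interactions with an unknown nonlinear drift and arbitrarily many hidden nodes. We know of no earlier counterpart of its sharp rate, even under full observation.

Several ingredients have known sources. Clark [14] showed that the curl of the drift is determined by the bridges of a diffusion. Integration by parts along loops is due to Roelly and Thieullen [15], and Lemma A.3 is a second-order formula of that kind. Using short windows to avoid mixing assumptions follows work on Glauber dynamics [16]–[18]. The lower bound uses Ingster's random-sign mixtures [19]. Theorem II.3 uses the criterion of Rogers and Pitman [20] and the intertwining of diffusions, as in [21].

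## IV. Illustrations of the Main Results

*Networks satisfying Assumption 1.* Suppose that the partial derivatives of orders $1$ to $r+1$ are uniformly bounded, every node has boundedly many parents, and every observed node has boundedly many children. Then Assumption 1 holds, with each row of $A$ uniform on the parents. A hidden node may act on all observed nodes.

Dense networks are also allowed. Take

$$
F_l=f_l(x_l)+\sum_ma_{lm}f_{lm}(x_l,x_m),
$$

with uniformly bounded derivatives and bounded row and column sums of $|a_{lm}|$. Hölder's inequality gives Assumption 1, with $A_{lm}$ proportional to $|a_{lm}|$ off the diagonal and $A_{ll}\ge1/2$.

*Networks satisfying Assumption 2.* Let $F(x)=-ax+f(x)$, with $a\ge0$ and the components of $f$ uniformly bounded. Suppose that the entries of $\mu(0)$ are uniformly bounded. Variation of constants writes $\mu$ as a bounded term plus the response of decoupled linear equations to $b$, and the latter serves as $g$. This covers phase oscillators, swing equations and neural rate models.

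*Two-stage regulation.* Consider transcripts $m$ and proteins $x$ with

$$
dm=(f(x)-\gamma_1m)\,dt+db,\qquad dx=(m-\gamma_2x)\,dt.
$$

This is (2) with $\gamma=\gamma_1+\gamma_2$ and $F=f-\gamma_1\gamma_2x$. Theorem II.1 recovers the directed regulatory edges among the measured proteins, however many others go unmeasured.

*Loss of direction without inertia.* In (1), take $F=(\sin2\pi(x_2-x_1),0)$, whose only edge between the two nodes is $2\to1$. Apply Theorem II.3(a) with $U=-\cos(2\pi(x_2-x_1))/(2\pi)$. The resulting system has the same observed law, but has the edge $1\to2$ instead. The adjacency is identifiable, while its direction is not.

## V. Extensions

For linear drifts the dependence on $\theta$ improves. Let $F(x)=\Theta x$, so that $K_{ij}$ is the constant $\Theta_{ij}-\Theta_{ji}$ for $r=1$ and $\Theta_{ij}$ for $r=2$. Let $M$ be the drift matrix of the full state $z$. We replace Assumptions 1 and 2 by

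$$
\|M\|_{\rm op}\le L,\qquad \|e^{tM}\|_{\rm op}\le Be^{-t/B}\quad(t\ge0), \tag{4}
$$

and take the process to be stationary.

**Theorem V.1.** *Under (4), there is an estimator of $K_{ij}$ that uses only $x_i$ and $x_j$ and has the following property. If*

$$
T\ge C\theta^{-2}\log^{26}(e/\theta)\,\log(p/\delta),
$$

*then its error is at most $\theta$ for all distinct observed pairs, with probability at least $1-\delta$. If $L,B$ and $p$ are large enough and $\theta$ is small enough, this accuracy requires $T\ge c\theta^{-2}\log p$, even with no hidden nodes.*

No sparsity, irrepresentability or low-rank condition is needed.

## Appendix A. Proofs of the Upper Bounds

We first deduce Theorem II.1 from two propositions, then prove those propositions, and finally treat linear drifts. Throughout, $\ell=\log(p/\delta)$ and $h\le h_0$, for a small constant $h_0\le1/2$.

### A. Proof of Theorem II.1

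Fix distinct $i,j\in[p]$ and write $K=K_{ij}$. The symbols $\mathbb E_z$ and $\|\cdot\|_q$ denote expectation and the $L^q$ norm for the full process started at $z$. Let $Y,Y'$ be the statistics of the windows $[0,h]$ and $[h,2h]$. Both are bounded by $8/e<3$.

The local signal is

$$
\Gamma(z)=\begin{cases}K(x),&r=1,\\ \gamma K(x)-\langle\nabla K(x),v\rangle,&r=2.\end{cases}
$$

For $r=2$, it equals $\gamma K-\frac{d}{dt}K$ along the path. Assumption 1 gives $|K|\le2L$.

To measure local errors, set

$$
\sigma_l=1+|F_l(x)|+|v_l|,\qquad W=\frac6{\pi^2}\sum_{k\ge0}\frac{A^k}{(k+1)^2},\qquad \lambda_l(z)=\Big(\sum_mW_{lm}\sigma_m^8\Big)^{1/8},
$$

omitting $v_l$ when $r=1$. The matrix $W$ is stochastic. Put

$$
\lambda=\lambda_i+\lambda_j,\qquad \epsilon(z)=\sqrt h\,\lambda^4,\qquad \bar\epsilon(z)=\min\{\epsilon(z),1/s\}.
$$

#### 1) Technical statements

**Proposition A.1.** *Under Assumption 1, $s\asymp h^{2r-1}$. For every $z$ and every $t\le2h$,*

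$$
\|\Gamma(z(t))-\Gamma(z)\|_2\le C\epsilon(z), \tag{5}
$$

$$
|\mathbb E_zY/s-\Gamma(z)|\le C\epsilon(z), \tag{6}
$$

$$
|\mathbb E_zYY'/s^2-\Gamma(z)^2|\le\tfrac12\Gamma(z)^2+C\epsilon(z)^2. \tag{7}
$$

**Proposition A.2.** *Under Assumption 2, with probability at least $1-\delta/2$, for all observed pairs,*

$$
\frac1n\sum_{k=0}^{n-1}\bar\epsilon(z(2kh))^2\le C\Big(h+\frac{\ell}{s^2T}\Big).
$$

#### 2) Completion of the proof

Define

$$
I=\frac1{2h}\int_0^{2h}(2\gamma K\Gamma-\gamma^2K^2)\,dt,\qquad I'=\frac1{2h}\int_0^{2h}\Gamma\,dt.
$$

The integrand of $I$ is at most $\Gamma^2$. By (5), $\mathbb E_zI\le2\Gamma(z)^2+C\epsilon(z)^2$.

That integrand equals $K^2$ for $r=1$, and $\gamma^2K^2-\gamma\frac d{dt}K^2$ for $r=2$. Since $K$ is bounded, $|I|,|I'|\le C/h\le C/s$. The derivative terms telescope over consecutive double windows. Thus the averages of $I$ and $I'$ over the $n$ double windows are, respectively,

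$$
\gamma^2\kappa_{ij}^2+O(1/T)\qquad\text{and}\qquad\frac\gamma T\int_0^TK\,dt+O(1/T).
$$

Use Proposition A.1 when $\epsilon\le1/s$, and the deterministic bounds on $Y,I,I'$ otherwise. For every $z$ we obtain

$$
\mathbb E_z[YY'/s^2-I/4]\ge-C\bar\epsilon^2,\qquad |\mathbb E_z[Y/s-I']|\le C\bar\epsilon.
$$

If $K\equiv0$, then $\Gamma\equiv0$, and also $\mathbb E_zYY'/s^2\le C\bar\epsilon^2$.

By the Markov property, these inequalities hold for each double window, conditionally on the past of the full process. The three variables involved are bounded by $C/s^2$, $C/s$ and $C/s^2$. Apply the Azuma–Hoeffding inequality to each, take a union bound over pairs, and use Proposition A.2. For $T\ge1$, with probability at least $1-\delta$, all pairs satisfy

$$
\widehat S_{ij}\ge\frac{\gamma^2\kappa_{ij}^2}4-\Delta,\qquad \widehat S_{ij}\le\Delta\ \text{ if }K_{ij}\equiv0,\qquad \Big|\widehat K_{ij}-\frac1T\int_0^TK_{ij}\,dt\Big|\le C\sqrt\Delta,
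$$

where

$$
\Delta=C\Big(h+\frac{\ell}{s^2T}+\frac1{s^2}\sqrt{\frac\ell n}\Big).
$$

Since $s\asymp h^{2r-1}$ and $n=T/(2h)$, the condition $T\ge h^{3-8r}\ell$ gives $\Delta\le Ch$. Choose $c_0$ so small that this implies $\Delta<\gamma^2\theta^2/8$ and $C\sqrt\Delta\le\theta/2$. We have $h\ge c_0\theta^2/2$, so the condition on $T$ holds under the hypothesis of the theorem. ∎

### B. Proofs of the auxiliary results

Unless stated otherwise, integrals below are over $[0,h]$, with $F$ and its derivatives evaluated at $x(t)$.

#### 1) An exact identity

**Lemma A.3.** *Let $V=2e^{-(\xi^2+\zeta^2)/2}$ and*

$$
R_i=\int\psi F_i\,dt+\int\Psi\langle\partial_iF,db\rangle,\qquad R_j=\int\phi F_j\,dt+\int\Phi\langle\partial_jF,db\rangle,
$$

$$
H=\int(\psi\Phi J_{ij}+\Psi\phi J_{ji})\,dt+\int\Psi\Phi\langle\partial_i\partial_jF,db\rangle-\int\Psi\Phi\langle\partial_iF,\partial_jF\rangle\,dt.
$$

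*For every bounded measurable function $G$,*

$$
\mathbb E_z[Y\,G(z(h))]=\mathbb E_z[V(R_iR_j+H)\,G(z(h))]. \tag{8}
$$

*Proof.* For real $\alpha,\beta$, consider the path $x-\alpha\Psi\mathbf e_i-\beta\Phi\mathbf e_j$, with its derivative as velocity when $r=2$. It has the same states at times $0$ and $h$ as the original path. Its statistics are $\xi-\alpha$ and $\zeta-\beta$. It solves the same equation with the additional bounded drift

$$
u(t,x)=F(x+\alpha\Psi\mathbf e_i+\beta\Phi\mathbf e_j)-F(x)-\alpha\psi\mathbf e_i-\beta\phi\mathbf e_j.
$$

Apply Girsanov's theorem to the bounded functional $Ve^{\alpha\xi+\beta\zeta}G(z(h))$. This gives

$$
\mathbb E_z\big[Ve^{2\alpha\xi+2\beta\zeta-3(\alpha^2+\beta^2)/2}G(z(h))\big]=\mathbb E_z\big[Ve^{\Xi}G(z(h))\big], \tag{9}
$$

where

$$
\Xi=\alpha\xi+\beta\zeta+\int\langle u,db\rangle-\frac12\int|u|^2\,dt.
$$

We may differentiate (9) twice at the origin. Indeed, the Gaussian factor $V$ makes all derivatives involving $\xi,\zeta$ bounded. The first two derivatives of $u$ in $(\alpha,\beta)$ are bounded and continuous. By the Burkholder–Davis–Gundy inequality and dominated convergence, the Girsanov density is therefore twice continuously differentiable as a map into $L^2$.

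At the origin, $u=0$ and

$$
\partial_\alpha u=\Psi\partial_iF-\psi\mathbf e_i,\qquad \partial_\beta u=\Phi\partial_jF-\phi\mathbf e_j,\qquad \partial_\alpha\partial_\beta u=\Psi\Phi\,\partial_i\partial_jF.
$$

Using

$$
\xi=\int\psi\,db_i+\int\psi F_i\,dt,\qquad \zeta=\int\phi\,db_j+\int\phi F_j\,dt, \tag{10}
$$

we find $\partial_\alpha\Xi=R_i$, $\partial_\beta\Xi=R_j$ and $\partial_\alpha\partial_\beta\Xi=H$. The mixed derivative on the left of (9) produces $4\xi\zeta V=Y$. ∎

The function $G$ may depend on every hidden coordinate. This is what allows us to multiply adjacent windows.

#### 2) Moment bounds

Let $y=x$ for $r=1$ and $y=v$ for $r=2$. Quantities with no time argument refer to the starting state. For a random vector $X$, put

$$
\|X\|_{8,l}=\big(\mathbb E_z|X|_{(l)}^8\big)^{1/8}=\Big(\sum_mA_{lm}\|X_m\|_8^8\Big)^{1/8}.
$$

**Lemma A.4.** *For all $l\in[N]$ and $t\le2h$,*

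$$
\|y(t)-y\|_{8,l}\le C\sqrt h\,\lambda_l,\qquad |\sigma|_{(l)}\le C\lambda_l,\qquad \|\lambda_l(z(t))\|_8\le C\lambda_l.
$$

*For $r=2$, also*

$$
\|x(t)-x-tv\|_{8,l}\le Ch^{3/2}\lambda_l,\qquad \|x(t)-x\|_{8,l}\le Ch\lambda_l.
$$

*Proof.* The identity matrix, $AW$, $W^2$ and $\sum_k2^{-k}A^k$ are all bounded entrywise by $CW$. For $W^2$, this follows from $\sum_{a+a'=k}(a+1)^{-2}(a'+1)^{-2}\le C(k+1)^{-2}$. In particular, $\sigma_l+|\sigma|_{(l)}\le C\lambda_l$.

Let $d_l=\sup_{t\le2h}\|y_l(t)-y_l\|_8$, which is finite because $F$ is Lipschitz. In both models, Assumption 1 gives

$$
\|F_l(x(t))-F_l(x)\|_8\le L\|x(t)-x\|_{8,l}\le C(|d|_{(l)}+|\sigma|_{(l)}). \tag{11}
$$

The integral equation for $y_l$ then yields

$$
d_l\le C\sqrt h+Ch\,(\sigma_l+d_l+|\sigma|_{(l)}+|d|_{(l)}).
$$

For small $h_0$, with powers of vectors taken entrywise, this implies

$$
d^8\le Ch^4(\sigma^8+A\sigma^8)+\tfrac12Ad^8.
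$$

Iterating gives $d^8\le Ch^4W\sigma^8$. Hence $d_l+|d|_{(l)}\le C\sqrt h\,\lambda_l$, which proves the first bound.

By (11), $\|\sigma_l(z(t))\|_8\le C\lambda_l$. Consequently,

$$
\mathbb E_z\lambda_l(z(t))^8\le C(W^2\sigma^8)_l\le C\lambda_l^8.
$$

The bounds for $r=2$ follow by integrating $v(t)$. ∎

#### 3) Proof of Proposition A.1

*Regularity of the signal.* Since $|\mathbf e_j|_{(i)}\le1$, Assumption 1 bounds the derivatives of $J_{ij}$ up to order $r$ in the seminorm $|\cdot|_{(i)}$. The same holds with $i$ and $j$ exchanged. Thus $|\Gamma|\le C\lambda$.

For $r=1$, Lemma A.4 bounds the increments of both $J_{ij}$ and $J_{ji}$ by $C\sqrt h\,\lambda$ in $L^2$. For $r=2$,

$$
|\Gamma(z(t))-\Gamma(z)|\le C\big(|x(t)-x|_{(i)}(1+|v|_{(i)})+|v(t)-v|_{(i)}\big).
$$

This proves (5) in both cases. Lemma A.4 also gives

$$
\|\epsilon(z(h))\|_2\le C\epsilon(z). \tag{12}
$$

*Estimates for the loops.* We claim that $|\Psi|,|\Phi|\le Ch^{r-1/2}$, that $s\asymp h^{2r-1}$, and that

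$$
\Big\|\int\psi F_i\,dt\Big\|_4+\Big\|\int\phi F_j\,dt\Big\|_4\le Ch^r\lambda^2, \tag{13}
$$

$$
\Big\|\int(\psi\Phi J_{ij}+\Psi\phi J_{ji})\,dt-s\Gamma(z)\Big\|_2\le Cs\epsilon. \tag{14}
$$

In both models, $\int\psi=\int\phi=0$ and $\int|\psi|,\int|\phi|\le\sqrt h$.

For $r=1$, the bounds on the loops and on $s$ are immediate. Subtracting $F_i(x)$ and $F_j(x)$ inside the integrals and using Lemma A.4 gives (13). Integration by parts gives $\int\Psi\phi=-\int\psi\Phi=-s$. The bounds on the increments of $J_{ij}$ and $J_{ji}$ then give (14).

For $r=2$, rescale time by $t=h\tau$. As $h\to0$, the functions $h^2\psi/a_\Psi$ and $h^2\phi/a_\Phi$ converge uniformly to the second derivatives of $-\chi(3\tau-1)$ and $\tau\chi(\tau)$. Hence $a_\Psi,a_\Phi\asymp h^{3/2}$, and

$$
s=\frac{2a_\Psi a_\Phi}h\int\chi(3t/h-1)e^{-\gamma t}\,dt\asymp h^3.
$$

Taylor's formula and Lemma A.4 give

$$
\|F_i(x(t))-F_i(x)-t\langle\nabla F_i(x),v\rangle\|_4\le Ch^{3/2}\lambda^2.
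$$

Moreover, $|\int t\psi\,dt|=\gamma|\int\Psi|\le Ch^{5/2}$. The same estimates hold for $F_j$ and $\phi$, which proves (13).

Since $\mathcal D(1-e^{-\gamma t})=0$, we have $\Psi\phi\equiv0$. The Wronskian $\omega=\Psi'\Phi-\Psi\Phi'$ therefore satisfies

$$
\omega'+\gamma\omega=\psi\Phi,\qquad \int\omega=s,\qquad \int|\omega|\le Ch^3.
$$

Integration by parts gives $\int\psi\Phi J_{ij}\,dt=\int\omega(t)\Gamma(z(t))\,dt$. Now (14) follows from (5).

*One window.* By (13), Assumption 1 and the Burkholder–Davis–Gundy inequality, $\|R_i\|_4,\|R_j\|_4\le Ch^r\lambda^2$. Hence

$$
\|R_iR_j\|_2\le Ch^{2r}\lambda^4\le Cs\epsilon.
$$

The last two terms of $H$ have $L^2$ norms at most $Ch^{2r-1/2}$ and $Ch^{2r}$. Together with (14), this turns (8) into

$$
\frac1s\mathbb E_z[Y\,G(z(h))]=\mathbb E_z[(V\Gamma(z)+\mathcal E)\,G(z(h))],\qquad \|\mathcal E\|_2\le C\epsilon, \tag{15}
$$

where $\mathcal E$ does not depend on $G$.

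The stochastic integrals in (10) are independent standard normal variables. The function $V$ is Lipschitz and has mean one at such variables. By (13), $|\mathbb E_zV-1|\le Ch^r\lambda^2$, so

$$
|\mathbb E_zV-1|\,|\Gamma(z)|\le C\epsilon. \tag{16}
$$

Taking $G=1$ in (15) proves (6).

*Two windows.* Take $G(z)=\mathbb E_zY/s$, which is bounded. By (5), (6) and (12),

$$
\|G(z(h))-\Gamma(z)\|_2\le C\epsilon.
$$

The Markov property identifies the left side of (15) with $\mathbb E_zYY'/s^2$. By Cauchy–Schwarz, (16) and $0\le V\le2$,

$$
|\mathbb E_zYY'/s^2-\Gamma(z)^2|\le C(|\Gamma(z)|\epsilon+\epsilon^2).
$$

This implies (7). ∎

#### 4) Proof of Proposition A.2

Regard $\lambda$ as a function of the vector $\mu$ in Assumption 2. It is $4$-Lipschitz for the maximum norm, so $\lambda(\mu(t))\le\lambda(g(t))+4B$. The average to be bounded is therefore at most $\mathcal M^2$, where

$$
\mathcal M=\Big(\frac1n\sum_{k=0}^{n-1}\min\big\{\sqrt h\,(\lambda(g(2kh))+4B)^4,\ 1/s\big\}^2\Big)^{1/2}.
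$$

Each coordinate of $g$ has variance at most $B^2$, and $W$ is stochastic. Hence $\mathbb E\mathcal M\le C\sqrt h$.

On $[1,\infty)$, the map $a\mapsto\min\{\sqrt h\,a^4,1/s\}$ is $4/s$-Lipschitz. Thus $\mathcal M$ is $C/(s\sqrt n)$-Lipschitz in the Euclidean norm of the Gaussian vector $(g(2kh))_{k<n}$. The covariance of that vector has operator norm at most

$$
\sum_{m\in\mathbb Z}B^2e^{-2h|m|/B}\le C/h.
$$

Gaussian concentration gives

$$
\mathbb P(\mathcal M>\mathbb E\mathcal M+a)\le e^{-cs^2Ta^2}.
$$

Take $a=C\sqrt{\ell/(s^2T)}$ and apply a union bound over pairs. ∎

### C. Proof of the upper bound in Theorem V.1

Let $\Sigma(\tau)=\mathbb E\,x(t+\tau)x(t)^*$. For $\tau\ge0$, this is a block of $e^{\tau M}Q$, where the stationary covariance satisfies $\|Q\|_{\rm op}\le C$. Also $\Sigma(-\tau)=\Sigma(\tau)^*$. The jump of its $k$-th derivative at zero is

$$
\Delta_k=\Sigma^{(k)}(0+)-(-1)^k\Sigma^{(k)}(0+)^*.
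$$

Let $P(\nu)=\nu$ for $r=1$ and $P(\nu)=\nu^2+\gamma\nu$ for $r=2$. For imaginary $\nu$, the spectral density is

$$
\int_{\mathbb R}e^{-\nu\tau}\Sigma(\tau)\,d\tau=(P(\nu)-\Theta)^{-1}(P(-\nu)-\Theta^*)^{-1}.
$$

Integrating by parts, the left side has the expansion $\sum_k\Delta_k\nu^{-k-1}$ as $|\nu|\to\infty$. For $i\ne j$, the $(i,j)$ entry on the right is

$$
\frac{\Theta_{ij}}{P(\nu)^2P(-\nu)}+\frac{\Theta_{ji}}{P(\nu)P(-\nu)^2}+O(|\nu|^{-4r}).
$$

Comparing coefficients gives

$$
K_{ij}=-(\Delta_2)_{ij}\quad(r=1),\qquad K_{ij}=\tfrac12(\Delta_5-\Delta_6/\gamma)_{ij}\quad(r=2).
$$

It suffices to estimate $\Sigma_{ij}^{(k)}(0+)$, for $k\le6$, with error $c\theta$.

Let $q_a$ be the orthonormal Legendre polynomials on $[0,1]$. They satisfy $|q_a^{(k)}(0)|\le C(a+1)^{2k+1/2}$. For $m\ge6$, the kernel

$$
\mathsf k(\tau)=\sum_{a=0}^mq_a^{(k)}(0)\,q_a(\tau)
$$

has $\int_0^1|\mathsf k|\le Cm^{13}$, and $\int_0^1\mathsf k\,q=q^{(k)}(0)$ for every polynomial $q$ of degree at most $m$. Use the estimator

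$$
\frac1{T-1}\int_0^{T-1}\!\!\int_0^1\mathsf k(\tau)\,x_i(t+\tau)x_j(t)\,d\tau\,dt.
$$

By Taylor's formula for $e^{\tau M}$, its bias is at most $Cm^{13}L^{m+1}/(m+1)!$. This is at most $c\theta/2$ for $m=\lceil C\log(e/\theta)\rceil$.

The estimator is a quadratic form in the Gaussian element $(x_i,x_j)$ of $L^2[0,T]^2$, given by an operator of norm at most $Cm^{13}/T$. By (4), the covariance operator of that element has norm at most $C$ and trace at most $CT$. After whitening, the form therefore has operator norm at most $Cm^{13}/T$ and Hilbert–Schmidt norm at most $Cm^{13}/\sqrt T$.

The Hanson–Wright inequality and a union bound show that, with probability at least $1-\delta$, all fluctuations are at most $Cm^{13}(\sqrt{\ell/T}+\ell/T)$. The stated value of $T$ makes this at most $c\theta/2$. ∎

## Appendix B. Proofs of the Lower Bounds

We use Fano's inequality in the following form. If $k$ laws each have relative entropy at most $D$ with respect to a common law, then a uniformly chosen index can be identified with probability at most $(D+\log2)/\log k$.

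### A. Proof of Theorem II.2

Take $N=p$ and $x(0)=0$. Write $y=(x_1,x_2,x_3)$. Fix a nonzero $\varphi\in C_c^\infty((0,1)^3)$, and let $\bar G=\int(\partial_1\varphi)^2>0$. For $\mathbf n\in\mathbb Z^3$, define

$$
f_{\mathbf n}(y)=a\rho^2\varphi(y/\rho-\mathbf n),\qquad \rho=\frac{\theta}{a\sqrt{\bar G/2}}.
$$

Choose $m\in\{4,\dots,p\}$ and signs $\varepsilon_{\mathbf n}\in\{-1,1\}$. Set

$$
F_m=\sum_{\mathbf n}\varepsilon_{\mathbf n}f_{\mathbf n}(y),\qquad F_l=0\quad(l\ne m).
$$

The bumps have disjoint supports. For a small constant $a=a(L,B)$, and $\theta_0$ such that $\rho\le1$, all these systems belong to $\mathcal A_1$. In each of them, $y$ is a standard Brownian motion.

*The edge is strong.* Let $G$ be the periodization of $(\partial_1\varphi)^2$. Then

$$
\kappa_{m1}^2=\frac{a^2\rho^2}T\int_0^TG(y(t)/\rho)\,dt.
$$

By Brownian scaling and the ergodic theorem on the torus, $\kappa_{m1}\ge\theta$ with probability at least $7/8$ whenever $T\ge C\rho^2$.

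Every pair in $E^0$ consists of $m$ and one of $1,2,3$. An algorithm that succeeds with probability at least $1/2$ therefore identifies $m$ with probability at least $3/8$.

*The edge is hard to see.* Let $\mathbb P_m$ be the law obtained from independent uniform signs, and let $\mathbb P_0$ be Wiener measure. Condition on the path $y$, whose law is the same under both. Put $\tau_{\mathbf n}=\int_0^Tf_{\mathbf n}(y)^2\,dt$. Only finitely many of these are nonzero. The conditional likelihood ratio is

$$
\prod_{\mathbf n}e^{-\tau_{\mathbf n}/2}\cosh\Big(\int_0^Tf_{\mathbf n}(y)\,dx_m\Big).
$$

Under $\mathbb P_0$, the integrals are independent centered Gaussians with variances $\tau_{\mathbf n}$. The second moment of the ratio is thus $\prod_{\mathbf n}\cosh\tau_{\mathbf n}$. Relative entropy is at most the logarithm of this second moment. Averaging over $y$ gives

$$
\begin{aligned}
D(\mathbb P_m\|\mathbb P_0)&\le\frac12\,\mathbb E\sum_{\mathbf n}\tau_{\mathbf n}^2\\
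&\le C\rho^8\int_0^T\!\!\int_0^T\mathbb P\big(y(t),y(t')\text{ lie in the same cell}\big)\,dt\,dt'\\
&\le C\rho^8\,T\int_0^\infty\min\{1,\rho^3t^{-3/2}\}\,dt\ \le\ CT\rho^{10}.
\end{aligned}
$$

Fano's inequality now gives $\frac38\log(p-3)\le CT\theta^{10}+\log2$. For $p\ge20$, the algorithm therefore fails on some system whenever $C\rho^2\le T<c\theta^{-10}\log p$. This interval is nonempty for small $\theta_0$. ∎

**Remark B.1.** The exponent is not caused by transience. Use thirteen parents on the unit torus, with $1/\rho$ an integer. The probability of sharing a cell at lag $t$ is then at most $C\rho^{13}(1+t^{-13/2})$. The entropy bound becomes $C(T\rho^{10}+T^2\rho^{21})$, which gives the same conclusion whenever $\log p\le1/\theta$.

### B. Proof of the lower bound in Theorem V.1

Take $N=p$ and $\Theta^{(m)}=-\mathrm{Id}+3\theta\,\mathbf e_m\mathbf e_1^*$, for $2\le m\le p$. For large $L,B$ and small $\theta$, these stationary systems satisfy (4), as well as Assumptions 1 and 2. Estimating all $K_{ij}$ within $\theta$ identifies $m$, and so does (3).

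Compare each system with the one having $\Theta=-\mathrm{Id}$. Their initial covariances differ by $O(\theta)$ on at most four coordinates, contributing $O(\theta^2)$ to the relative entropy. By Girsanov's theorem, the rest of the path contributes $\frac92\theta^2T\,\mathbb Ex_1^2$. Fano's inequality gives

$$
\tfrac12\log(p-1)\le C\theta^2(1+T)+\log2,
$$

which proves the claim. ∎

### C. Proof of Theorem II.3

We work on the torus $\mathbb T^N$. Paths in $\mathbb R^N$ are recovered by lifting from the initial point.

*Part (a).* We give each node $l$ a hidden companion $y_l$. Let $k_\rho$ be the probability density on $\mathbb T$ with Fourier coefficients $(1+4\pi^2\rho^2m^2)^{-4}$. It is a fourfold convolution of periodized two-sided exponential densities, so it is strictly positive. It is also of class $C^6$. Define

$$
\nu=\prod_{l=1}^N(1-\rho^2\partial_l^2)^4\,e^{-U}.
$$

As $\rho\to0$, $\nu$ converges uniformly to $e^{-U}$. Fix $\rho$ so that $\nu>0$. Since $k_\rho^{\otimes N}*\nu=e^{-U}$, the positive function

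$$
\Lambda(x,y)=e^{U(x)}\,\nu(y)\prod_{l=1}^Nk_\rho(x_l-y_l)
$$

is a probability density in $y$ for each $x$.

Let $\mathcal L=\frac12\Delta_x+\langle F,\nabla_x\rangle$. Then $\int\mathcal L\Lambda\,dy=0$, so $\Delta_y^{-1}\mathcal L\Lambda$ is well defined and of class $C^4$. Give the coordinates $x$ and $y$ the drifts

$$
\widetilde F^x=F+\nabla_x\log\Lambda,\qquad \widetilde F^y=\Lambda^{-1}\nabla_y\Big(\tfrac12\Lambda-\Delta_y^{-1}\mathcal L\Lambda\Big).
$$

These are periodic and of class $C^3$. Explicitly,

$$
\widetilde F^x_i=F_i+\partial_iU+(\log k_\rho)'(x_i-y_i),
$$

which has the required off-diagonal derivatives.

Let $\widetilde{\mathcal L}$ be the generator of the enlarged system, and write $(\mathsf\Lambda f)(x)=\int\Lambda(x,y)f(x,y)\,dy$. By construction,

$$
\tfrac12\Delta_y\Lambda-\operatorname{div}_y(\Lambda\widetilde F^y)=\mathcal L\Lambda.
$$

For $f\in C^2$, integration by parts in $y$ gives

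$$
\mathsf\Lambda\widetilde{\mathcal L}f=\int\big(\Lambda\mathcal Lf+\langle\nabla_x\Lambda,\nabla_xf\rangle+f\mathcal L\Lambda\big)\,dy=\mathcal L\mathsf\Lambda f.
$$

Let $P_t,\widetilde P_t$ be the two semigroups. For smooth $f$, the function $\mathsf\Lambda\widetilde P_tf$ thus solves the backward equation for $\mathcal L$. Uniqueness gives $\mathsf\Lambda\widetilde P_t=P_t\mathsf\Lambda$.

Draw $y(0)$ from $\Lambda(x(0),\cdot)$. The operator $\mathsf\Lambda$ commutes with multiplication by functions of $x$. Hence, for bounded functions $f_1,\dots,f_k$ of $x$,

$$
\mathsf\Lambda\widetilde P_{t_1}f_1\widetilde P_{t_2}f_2\cdots\widetilde P_{t_k}f_k=P_{t_1}f_1P_{t_2}f_2\cdots P_{t_k}f_k.
$$

This is the argument of [20]. It shows that $x$ has the same finite-dimensional distributions in both systems.

*Part (b).* Suppose that $K_{ij}\equiv0$. Then $J_{ij}=\partial_jF_i=\partial_iF_j$, so its Fourier coefficients vanish whenever the $i$-th or the $j$-th frequency is zero. The equation $\partial_i\partial_jU=-J_{ij}$ therefore has a smooth periodic solution. With this $U$, part (a) removes both edges between $i$ and $j$.

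Conversely, suppose that $K_{ij}\not\equiv0$. The diffusion on the torus is ergodic, with a positive invariant density. Hence $\kappa_{ij}$ converges almost surely to a positive constant. Choose $\theta\le1$ below that constant.

Suppose that another system has the same observed law and no edge between $i$ and $j$. Choose $L,B$ that are valid for both systems, and apply Theorem II.1 with $\delta=1/4$ and $T\to\infty$. Under the first system, $\sf Loop$ reports $(i,j)$ with probability at least $3/4-o(1)$. Under the second, it does so with probability at most $1/4$. This contradicts the equality of the observed laws. ∎
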